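# Hamiltonian formulation of the quasineutral Vlasov-Poisson system by gauge reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burby, Kaltsas, Morrison, Tassi and Throumoulopoulos showed that the quasineutral states of the planar magnetized Vlasov-Poisson system form a Poisson-Dirac submanifold on which the quasineutral dynamics is Hamiltonian. A shorter proof is obtained here from a gauge symmetry. The electron density generates shifts of velocity by gradients, and these shifts leave the quasineutral variables unchanged. This fact yields the Poisson-Dirac property and shows that the induced bracket is the parent Lie-Poisson bracket with no correction term. The explicit bracket is then computed at constant density, and its Jacobi identity is inherited directly.

## I. Introduction

When the Debye length is small, an electron plasma over a uniform ion background keeps its density nearly constant. In the limit, the electrostatic potential is no longer found from Poisson's equation. It becomes a multiplier that enforces neutrality, much as pressure enforces incompressibility in an ideal fluid. The resulting model is called the quasineutral Vlasov-Poisson (QNVP) system, or the kinetic incompressible Euler system [1–3].

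The Hamiltonian structure of the magnetized planar model was found by Burby *et al.* [4]. Their proof expands the parent bracket in variables centered on the mean flow and derives Hamilton's equations for an arbitrary Hamiltonian. It then checks the Poisson-Dirac intersection condition, solves an elliptic system for extended covectors, and substitutes the solution into the expanded bracket, where the nonlocal terms cancel. The Jacobi identity comes from the general theory of Poisson-Dirac submanifolds [5,6]. Kaltsas *et al.* [7] treat unmagnetized two-species plasmas by computing and inverting Dirac's constraint matrix. Izosimov and Khesin [8] give a Lie algebroid formulation of the related multiphase Euler equations.

This Article proves the full result of Ref. 4, restated as Propositions 1 and 2, from one observation. An electrostatic impulse shifts the particle velocities and the mean velocity by the same gradient. It therefore changes neither the centered distribution nor the divergence-free part of the flow. As a result, the expanded parent bracket, its general equations of motion, and the explicit extended covectors are never needed. The only imported facts are the Hodge decomposition on the torus and the Jacobi identity for the single-particle and Lie-Poisson brackets.

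The ingredients have precedents. The phase space and variables are those of Ref. 4, which builds on Refs. 9 and 10; see also Ref. 11 for kinetic theory in the mean-flow frame. The argument for the Jacobi identity is the usual one in Poisson reduction [12], and gauge reduction of a kinetic bracket goes back to Marsden and Weinstein [13]. The description of Poisson-Dirac submanifolds by covector extensions with tangent Hamiltonian vectors is standard (Ref. 6, Lemma II.1). The closest precedent is Sec. 3.2 of Chandre *et al.* [14]. After computing the Dirac projector for incompressible magnetohydrodynamics, they note that its density component is irrelevant, so that the orthogonal projector suffices. Here the corresponding kinetic statement is obtained in advance, from symmetry, and replaces the constraint calculation.

## II. The magnetized quasineutral Vlasov-Poisson system

Fix $\epsilon>0$ and a smooth function $B$ on $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$. Let $\mathbb J(z_1,z_2)=(-z_2,z_1)$. By the Hodge decomposition, every smooth vector field $P$ on $\mathbb T^2$ is the $L^2$-orthogonal sum of a divergence-free field $\Pi P$ and the gradient of a mean-zero function. Given a distribution $\varrho(q,\xi)$, write $\langle Q\rangle=\int Q\,\varrho\,d\xi$. The index conventions are

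$$
(z\cdot\partial_q u)_i=z_j\partial_{q_j}u_i,\qquad ((\partial_q u)\cdot z)_i=z_j\partial_{q_i}u_j,\qquad(\partial_q\cdot T)_j=\partial_{q_i}T_{ij}.
$$

For a velocity field $u$, set $\Omega=\partial_{q_1}u_2-\partial_{q_2}u_1$ and $b=B-\epsilon\Omega$. Comparing components gives

$$
z\cdot\partial_q u-(\partial_q u)\cdot z=\Omega\,\mathbb Jz\qquad(z\in\mathbb R^2).\tag{1}
$$

**Definition 1.** The QNVP system governs a spatially constant density $n_0\neq0$, a divergence-free momentum density $\pi=n_0u$, and a distribution $\varrho$ on $\mathbb T^2\times\mathbb R^2$. Its equations are

$$
\partial_tn_0=0,\qquad \partial_t\pi+\epsilon\,\Pi\,\partial_q\cdot\big(n_0^{-1}\pi\pi+n_0\langle\xi\xi\rangle\big)=\Pi(B\mathbb J\pi),\tag{2}
$$

$$
\begin{aligned}
\partial_t\varrho&+\partial_q\cdot\big(\epsilon[u+\xi-\langle\xi\rangle]\varrho\big)\\
&+\partial_\xi\cdot\Big(\big[\epsilon\,\partial_q\cdot\langle\xi\xi\rangle-\epsilon\,\xi\cdot\partial_qu+B\mathbb J\xi+\epsilon(\partial_q\langle\xi\rangle)\cdot\xi-b\,\mathbb J\langle\xi\rangle\big]\varrho\Big)=0.
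\end{aligned}\tag{3}
$$

**Remark 1.** As in Ref. 4, the setting is the usual variational calculus, and neither $\langle1\rangle=1$ nor $\langle\xi\rangle=0$ is assumed. Fields are smooth, and distributions decay rapidly in velocity together with their derivatives. Covectors are smooth and grow at most polynomially in velocity, together with their derivatives. The differential of a functional is such a covector, depending smoothly on the state. The field $B$ is allowed to vanish.

The parent phase space is built from the charged-particle Poisson bracket

$$
\{h,k\}_0=\epsilon(\partial_qh\cdot\partial_vk-\partial_qk\cdot\partial_vh)+B\,\partial_vh\cdot\mathbb J\partial_vk.
$$

Let $\mathfrak g$ be the Lie algebra of functions $\chi(q,v)$ with this bracket, and let $\mathfrak h$ be the subalgebra of functions $a=\psi(q)+v\cdot w(q)$. The semidirect product $\mathfrak s=\mathfrak h\ltimes\mathfrak g$ has Lie bracket

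$$
[(a,\chi),(a',\chi')]=\big(\{a,a'\}_0,\ \{\chi,\chi'\}_0+\{a,\chi'\}_0+\{\chi,a'\}_0\big).
$$

Its dual $\mathfrak s^*$ consists of triples $(n,P,f)$, which pair with $(a,\chi)$ to give $\int(\psi n+w\cdot P)\,dq+\int\chi f\,dq\,dv$. Only states with nowhere-vanishing $n$ are considered, and $u=P/n$. Since $\psi n+w\cdot P=n\,a|_{v=u}$, the Lie-Poisson tensor is

$$
\begin{aligned}
\Theta\big((a,\chi),(a',\chi')\big)={}&\int n\,\{a,a'\}_0\big|_{v=u}\,dq\\
&+\int\big(\{\chi,\chi'\}_0+\{a,\chi'\}_0+\{\chi,a'\}_0\big)f\,dq\,dv.
\end{aligned}\tag{4}
$$

Like every Lie-Poisson bracket [15], $\Theta(dF,dG)$ satisfies the Jacobi identity. Integration by parts in (4) assigns to each covector $\gamma$ a tangent vector $\Theta^\sharp\gamma$ with $\beta(\Theta^\sharp\gamma)=\Theta(\beta,\gamma)$ for all $\beta$. The Hamiltonian vector field of $G$ is $X_G=\Theta^\sharp dG$.

The centered coordinates $(n,P,\varrho)$ on $\mathfrak s^*$ are defined by

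$$
f(q,v)=n(q)\,\varrho(q,\xi),\qquad\xi=v-u(q).
$$

The bracket $\{F,G\}_E$ of Ref. 4 is, by definition, $\Theta(dF,dG)$ regarded as a function of these coordinates. The Vlasov-Poisson Hamiltonian is

$$
\mathcal H_E=\frac12\int\Big(n\langle|\xi|^2\rangle+n|u|^2+\delta^2\Lambda^2|\partial_q\varphi|^2\Big)dq,\qquad\delta^2\Lambda\,\Delta\varphi=n-\bar n.\tag{5}
$$

Here $\bar n$ is the spatial mean of $n$, $\delta$ is the scaled Debye length, and $\Lambda>0$ is fixed.

Two instances of the chain rule will be used. First, a tangent vector with $\dot n=0$ satisfies

$$
n\dot\varrho=\dot f+\dot P\cdot\partial_\xi\varrho,\tag{6}
$$

where $\dot f$ is evaluated at $v=u+\xi$. Second, $\partial_qh|_v=\partial_qh|_\xi-(\partial_qu)\cdot\partial_\xi h$. By (1), the single-particle bracket in the variables $(q,\xi)$ is therefore

$$
\{h,k\}_0=\epsilon(\partial_qh\cdot\partial_\xi k-\partial_qk\cdot\partial_\xi h)+b\,\partial_\xi h\cdot\mathbb J\partial_\xi k.\tag{7}
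$$

Identify a function $\psi(q)$ with the covector $(\psi,0)\in\mathfrak s$, which is the differential of $\int\psi n\,dq$. These covectors generate the gauge symmetry.

**Lemma 1.** *In centered coordinates, $\Theta^\sharp\psi=(0,-\epsilon n\,\partial_q\psi,0)$.*

*Proof.* For every $k$ we have $\{k,\psi\}_0=-\epsilon\,\partial_q\psi\cdot\partial_vk$. Hence (4) gives $\dot n=0$, $\dot P=-\epsilon n\,\partial_q\psi$ and $\dot f=\epsilon\,\partial_q\psi\cdot\partial_vf$. Since $\partial_vf=n\,\partial_\xi\varrho$, the two terms on the right of (6) cancel. ∎

## III. Hamiltonian formulation

The quasineutral states $(n_0,\pi,\varrho)$ form the submanifold

$$
\Sigma=\{(n,P,\varrho)\mid\partial_qn=0,\ \partial_q\cdot P=0\}.
$$

For $\sigma\in\Sigma$, let $T_\sigma\Sigma^\circ$ be the annihilator of $T_\sigma\Sigma$ and put $W_\sigma=\Theta^\sharp(T_\sigma\Sigma^\circ)$. The submanifold is *Poisson-Dirac* [5] if $T_\sigma\Sigma\cap W_\sigma=\{0\}$ for all $\sigma$ and the induced bracket

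$$
\{F,G\}_\Sigma(\sigma)=\Theta(\beta_F,\beta_G)
$$

is smooth. Here $\beta_F$ is any extension of $dF_\sigma$ that vanishes on $W_\sigma$. The choice does not matter: two choices differ by some $\nu\in T_\sigma\Sigma^\circ$, and $\Theta(\nu,\beta_G)=-\beta_G(\Theta^\sharp\nu)=0$.

For a functional $F$ on $\Sigma$, take $\delta F/\delta\pi$ to be divergence-free and abbreviate

$$
\begin{gathered}
w_F=\frac{\delta F}{\delta\pi},\qquad h_F=\frac1{n_0}\frac{\delta F}{\delta\varrho},\qquad m_F=\langle\partial_\xi h_F\rangle,\\
V_F=w_F-m_F,\qquad S_F=\langle\partial_qh_F\rangle+\partial_q\cdot\langle(\partial_\xi h_F)\,\xi\rangle.
\end{gathered}
$$

From now on $\partial_q$ is taken at fixed $\xi$, and $\{\cdot,\cdot\}_0$ is used in the form (7).

**Proposition 1.** *$\Sigma$ is a Poisson-Dirac submanifold for $\{\cdot,\cdot\}_E$. The induced bracket satisfies the Jacobi identity and equals*

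$$
\begin{aligned}
\{F,G\}_\Sigma=n_0\int\Big[&\,b\,(w_F\cdot\mathbb Jw_G-m_F\cdot\mathbb Jm_G)+\big\langle\{h_F,h_G\}_0\big\rangle\\
&-\epsilon\,(V_F\cdot S_G-V_G\cdot S_F)\Big]dq.
\end{aligned}\tag{8}
$$

Writing out the abbreviations in (8) gives the quasineutral bracket of Ref. 4 term by term.

**Proposition 2.** *The QNVP system is the Hamiltonian system on $\Sigma$ defined by $\{\cdot,\cdot\}_\Sigma$ and $\mathcal H_\Sigma=\lim_{\delta\to0}\mathcal H_E|_\Sigma$.*

*Proof of Proposition 1.* Let $N=\{\partial_qn=0\}$, which contains $\Sigma$. Extend each functional $F$ on $\Sigma$ by

$$
\widehat F(n,P,\varrho)=F(\bar n,\Pi P,\varrho).
$$

At a point of $N$, the vector in Lemma 1 only adds a gradient to $P$. It changes neither $\widehat F$ nor $n$. Thus, for all functions $\psi(q)$ and $\psi'(q)$,

$$
\Theta(d\widehat F,\psi)=0,\qquad\Theta(\psi',\psi)=0\qquad\text{on }N.\tag{9}
$$

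This has two consequences at points of $N$.

* (i) The density component of $X_{\widehat F}$ vanishes, because $\psi(X_{\widehat F})=0$ for every $\psi$. In particular, $X_{\widehat F}$ is tangent to $N$.
* (ii) The value $\Theta(d\widehat F,d\widehat G)$ is unchanged when arbitrary covectors $\psi,\psi'$ are added to its two arguments.

**(A) The Poisson-Dirac property.** Let $\sigma\in\Sigma$. By (i), $X_{\widehat F}(\sigma)=(0,\dot P,\dot\varrho)$. Write $\dot P=\Pi\dot P+\epsilon n_0\,\partial_q\psi_F$ with $\psi_F$ of mean zero, and set $\beta_F=d\widehat F+\psi_F$. This covector extends $dF_\sigma$, since $\psi_F$ annihilates constant density variations. By Lemma 1,

$$
\Theta^\sharp\beta_F=(0,\Pi\dot P,\dot\varrho)\in T_\sigma\Sigma.
$$

Hence $\beta_F(\Theta^\sharp\nu)=-\nu(\Theta^\sharp\beta_F)=0$ for all $\nu\in T_\sigma\Sigma^\circ$, so $\beta_F$ vanishes on $W_\sigma$. A vector in $T_\sigma\Sigma\cap W_\sigma$ is therefore annihilated by every $dF_\sigma$, and must be zero. By (ii),

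$$
\{F,G\}_\Sigma=\{\widehat F,\widehat G\}_E\big|_\Sigma,\tag{10}
$$

which is smooth. So $\Sigma$ is Poisson-Dirac.

**(B) The formula.** Work at any point $(n_0,P,\varrho)\in N$, with the derivatives of $F$ and $G$ evaluated at $(n_0,\Pi P,\varrho)$. By (6) and an integration by parts in $\xi$, the value of $d\widehat F$ on a vector with $\dot n=0$ is

$$
\int w_F\cdot\dot P\,dq+\int h_F\,n_0\dot\varrho\,dq\,d\xi=\int V_F\cdot\dot P\,dq+\int h_F\,\dot f\,dq\,dv.
$$

So, as an element of $\mathfrak s$, $d\widehat F$ differs from $(\xi\cdot V_F,\,h_F)$ by a covector $\psi$. By (ii), this difference may be discarded. Insert the result in (4), and note from (7) that $\{\xi\cdot V_F,\xi\cdot V_G\}_0=b\,V_F\cdot\mathbb JV_G$ at $\xi=0$. This gives, on $N$,

$$
\{\widehat F,\widehat G\}_E=n_0\int\Big[b\,V_F\cdot\mathbb JV_G+\big\langle\{\xi\cdot V_F,h_G\}_0+\{h_F,\xi\cdot V_G\}_0+\{h_F,h_G\}_0\big\rangle\Big]dq.\tag{11}
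$$

By (7) and one integration by parts in $q$,

$$
\begin{aligned}
\int\big\langle\{\xi\cdot V_F,h_G\}_0\big\rangle dq
&=\int\big\langle\epsilon\,\partial_\xi h_G\cdot(\partial_qV_F)\cdot\xi-\epsilon\,V_F\cdot\partial_qh_G+b\,V_F\cdot\mathbb J\partial_\xi h_G\big\rangle dq\\
&=\int V_F\cdot(b\,\mathbb Jm_G-\epsilon S_G)\,dq.
\end{aligned}\tag{12}
$$

Apply (12) to both mixed terms in (11), exchanging $F$ and $G$ for the second. Since $w=V+m$,

$$
V_F\cdot\mathbb JV_G+V_F\cdot\mathbb Jm_G+m_F\cdot\mathbb JV_G=w_F\cdot\mathbb Jw_G-m_F\cdot\mathbb Jm_G.
$$

Together with (10), this gives (8).

**(C) The Jacobi identity.** The right side of (11) depends on $P$ only through $\Pi P$, because gradients do not contribute to $\Omega$. So (10) improves to

$$
\{\widehat F,\widehat G\}_E=\widehat{\{F,G\}_\Sigma}\qquad\text{on all of }N.
$$

By (i), this identity may be differentiated along $X_{\widehat K}$ for any third functional $K$. On $\Sigma$ the result is

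$$
\{\{\widehat F,\widehat G\}_E,\widehat K\}_E=\{\{F,G\}_\Sigma,K\}_\Sigma.
$$

The cyclic sum of the left side vanishes, hence so does that of the right side. ∎

*Proof of Proposition 2.* On $\Sigma$ we have $n=\bar n$, so the field energy in (5) vanishes for every $\delta$. Thus

$$
\mathcal H_\Sigma=\frac12\int\big(n_0\langle|\xi|^2\rangle+n_0^{-1}|\pi|^2\big)dq.
$$

For $G=\mathcal H_\Sigma$ this gives $w_G=u$, $h_G=\frac12|\xi|^2$, $m_G=\langle\xi\rangle$ and $S_G=\partial_q\cdot\langle\xi\xi\rangle$. Applying (12) to only the first mixed term in (11) yields

$$
\{F,\mathcal H_\Sigma\}_\Sigma=n_0\int\Big[w_F\cdot A+\big\langle\{h_F,k\}_0-A\cdot\partial_\xi h_F\big\rangle\Big]dq,
$$

where

$$
A=b\,\mathbb Ju-\epsilon\,\partial_q\cdot\langle\xi\xi\rangle,\qquad k=\tfrac12|\xi|^2+\xi\cdot(u-\langle\xi\rangle).
$$

Use (7) and move the derivatives off $h_F$. Since $F$ is arbitrary, Hamilton's equations are

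$$
\begin{gathered}
\partial_tn_0=0,\qquad\partial_t\pi=n_0\Pi A,\\
\partial_t\varrho+\partial_q\cdot(\epsilon\varrho\,\partial_\xi k)+\partial_\xi\cdot\big([b\,\mathbb J\partial_\xi k-\epsilon\,\partial_qk-A]\varrho\big)=0.
\end{gathered}\tag{13}
$$

Here $\partial_\xi k=u+\xi-\langle\xi\rangle$, and the square bracket equals

$$
\epsilon\,\partial_q\cdot\langle\xi\xi\rangle+b\,\mathbb J\xi-\epsilon(\partial_qu)\cdot\xi+\epsilon(\partial_q\langle\xi\rangle)\cdot\xi-b\,\mathbb J\langle\xi\rangle.
$$

Identity (1) can be written as

$$
b\,\mathbb Jz-\epsilon(\partial_qu)\cdot z=B\mathbb Jz-\epsilon\,z\cdot\partial_qu.
$$

With $z=\xi$, it turns the kinetic equation in (13) into (3). With $z=u$ and $\partial_q\cdot u=0$, it gives

$$
b\,\mathbb Ju=B\mathbb Ju-\epsilon\,\partial_q\cdot(uu)+\tfrac\epsilon2\,\partial_q|u|^2.
$$

The projection $\Pi$ removes the gradient, so the remaining equations in (13) are (2). ∎

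## IV. Discussion

The proof treats the two quasineutral constraints differently. Constancy of $n$ fixes the generator of the symmetry $u\mapsto u+\partial_q\psi$, while $\partial_q\cdot P=0$ selects one point on each orbit. Thus $\Sigma$ represents the quotient of $N$ by the symmetry. This explains the cancellation of the inverse Laplacian observed in Ref. 4. The nonlocal part of the extended covector is the gauge generator $\psi_F$, which by (9) cannot contribute to the bracket. Only its existence is needed.

Lemma 1 also shows that $\Sigma$ is a Poisson transversal, meaning that $T_\sigma\Sigma\oplus W_\sigma$ is the whole tangent space. This property was established for unmagnetized two-species plasmas in Ref. 7. To see it here, let $\nu\in T_\sigma\Sigma^\circ$ be the differential of $\int\partial_q\phi\cdot P\,dq$. By Lemma 1 and antisymmetry, $\Theta^\sharp\nu$ has density component $-\epsilon n_0\Delta\phi$. Subtracting such a vector makes the density component of any given tangent vector constant. Subtracting a suitable $\Theta^\sharp\psi$, with $\psi$ of mean zero, then makes its momentum component divergence-free.

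Planarity entered only through the notation $B\mathbb J$ and $\Omega\mathbb J$. The same proofs apply on $\mathbb T^d$ if $B\mathbb J$ is replaced by the matrix of a closed two-form and $\Omega\mathbb J$ by the skew matrix defined by the left side of (1). As in Ref. 4, the results concern the Hamiltonian structure of the limit model. They do not address its well-posedness or the convergence of solutions as $\delta\to0$.
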